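\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\USC}{USC}

\title[Removable singularities for $k$-curvature equations]{Removable singularities for graphs with prescribed $k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

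\begin{document}

\begin{abstract}
For $1\le k\le n-1$, we study the equation $\sigma_k(\kappa_1,\dots,\kappa_n)=f(x)^k$, where the $\kappa_i$ are the principal curvatures of a graph over an open subset of $\R^n$ and $f\ge0$ is locally Lipschitz. We prove that every relatively closed set of zero $(n-k)$-dimensional Hausdorff measure is removable for viscosity solutions. The solution need not be convex, and nothing is assumed on its behaviour near the singular set. This extends to all higher order mean curvatures, and in particular to the scalar curvature, the theorems of Bers, De Giorgi--Stampacchia and Simon on minimal graphs. The condition is sharp: a compact subset of an $(n-k)$-plane is removable if, and only if, its measure is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the singularities of solutions to the prescribed curvature equation
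\begin{equation}\label{eq}
H_k[u]:=\sigma_k(\kappa_1,\dots,\kappa_n)=f(x)^k .
\end{equation}
Here $\kappa_1,\dots,\kappa_n$ are the principal curvatures of the graph of $u$, $\sigma_k$ is the $k$-th elementary symmetric function and $f\ge0$. Up to constant factors, $H_1$, $H_2$ and $H_n$ are the mean, the scalar and the Gauss curvature. Given an open set $\Omega\subset\R^n$ and a relatively closed set $E\subset\Omega$, we ask whether every solution in $\Omega\setminus E$ is the restriction of a solution in $\Omega$.

\medskip
For the minimal surface equation the answer is classical. Bers \cite{Be} discovered that isolated singularities are removable with no assumption at all on the solution, and Finn \cite{F} extended this to other quasilinear equations. Nitsche \cite{N}, for $n=2$, and De Giorgi and Stampacchia \cite{DGS}, in every dimension, proved the same for compact sets with $\cH^{n-1}(E)=0$. The compactness of $E$ was later removed by Simon \cite{Si} and Miranda \cite{M}. See also \cite{Se} for related equations and \cite{Ki} for nonlocal minimal graphs. Behind all these results there is the fact that the operator is the divergence of a bounded monotone field.

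\medskip
For $k\ge2$ the equation is fully nonlinear and much less is known. The closest results are due to Takimoto. In \cite{T1} he proved that, for $k\le n-1$, an isolated singularity of a viscosity solution of $H_k[u]=0$ is removable, \emph{provided that $u$ extends continuously to it}. In \cite{T2} he proved that compact sets with $\cH^{n-k}(E)=0$ are removable for generalized solutions in the sense of curvature measures, which are by definition \emph{convex}. The natural class for \eqref{eq} is however much larger than that of convex functions. To our knowledge it has remained open whether, in this class, even the theorem of Bers holds for $k\ge2$.

Our main result gives the full analogue of the classical theory. The notion of viscosity solution is recalled at the end of this introduction.

\begin{thm}\label{main}
Let $1\le k\le n-1$, let $\Omega\subset\R^n$ be open and let $f\ge0$ be locally Lipschitz in $\Omega$. Suppose that $E\subset\Omega$ is relatively closed and
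\[
\cH^{n-k}(E)=0 .
\]
Then every viscosity solution $u\in C(\Omega\setminus E)$ of \eqref{eq} in $\Omega\setminus E$ extends to a locally Lipschitz viscosity solution of \eqref{eq} in $\Omega$.
\end{thm}

In particular isolated singularities are always removable if $k\le n-1$, so the continuity assumption in \cite{T1} can be dropped. For $k=n$ this is false, as the cone $u=|x|$ shows. For graphs of positive scalar curvature ellipticity is automatic, and the statement becomes purely geometric.

\begin{cor}\label{scalar}
Let $n\ge3$, let $\Omega\subset\R^n$ be a domain and let $E\subset\Omega$ be relatively closed with $\cH^{n-2}(E)=0$. Let $u\in C^2(\Omega\setminus E)$ and suppose that the scalar curvature of its graph is the restriction of a positive locally Lipschitz function on $\Omega$. Then $u$ has a locally Lipschitz extension to $\Omega$ which, after a possible change of sign, solves the same equation in $\Omega$ in the viscosity sense.
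\end{cor}

The condition on $E$ in Theorem \ref{main} cannot be weakened, even for compact sets and bounded solutions.

\begin{thm}\label{sharp}
Let $1\le k\le n-1$, let $E$ be a compact subset of an $(n-k)$-dimensional plane with $\cH^{n-k}(E)>0$, and let $B$ be an open ball containing $E$. Then there is a bounded viscosity solution of $H_k[u]=0$ in $B\setminus E$ which does not extend to a viscosity solution in $B$.
\end{thm}

The two halves of the equation behave differently. Subsolutions extend across any set with $\cH^{n-1}(E)=0$ (Proposition \ref{subext}). The real difficulties are to extend the supersolution property and to show that $u$ neither tends to $-\infty$ nor oscillates near $E$. Our proof has three ingredients.
\begin{itemize}
\item A quantitative comparison principle. If a strict subsolution lies below a supersolution on a sphere, except in some balls of radii $r_i$ where nothing is known, then the set where the order is reversed has measure at most $C\sum r_i^{n-k}$ (Proposition \ref{compare}). The constant depends on no bound for either function.
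\item The fact that a closed $\cH^{n-k}$-null set can be touched by a quadratic polynomial whose Hessian is bounded below and has $k+1$ arbitrarily large eigenvalues (Proposition \ref{touch}).
\item A sup-convolution by balls whose radius is a function of this polynomial. It turns $u$ into a strict subsolution near the touching point and hardly moves it near the rest of the touched set (Proposition \ref{fatten}).
\end{itemize}
Several of the tools have earlier sources. The integral inequalities in Section \ref{integral} are versions of those of Trudinger \cite{Tr2} and of Dai, Wang and Zhou \cite{DWZ}. Perturbation along the normal was used for curvature equations by Korevaar \cite{Ko} and Trudinger \cite{Tr1}, and sup-convolutions over balls of variable radius go back to Caffarelli \cite{C}. The cut-off argument in Proposition \ref{flux} is the classical one of \cite{F,N,Se}.

We finally mention the theory of removable sets for general fully nonlinear equations, see \cite{CLN,HL} and, for Hessian equations, \cite{L}. There some control of the solution near the singular set is assumed, and it has to be: for $\sigma_k(D^2u)=0$ the fundamental solution shows that not even a point is removable.

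\subsection*{Structure of the paper}
Section \ref{secsub} deals with thin sets and with the extension of subsolutions. Section \ref{seccomp} contains the comparison principle. Theorem \ref{main} and Corollary \ref{scalar} are proved in Section \ref{secmain}, and Theorem \ref{sharp} in Section \ref{secsharp}. The Appendix recalls the proof of an interior gradient estimate.

\subsection*{Notations and preliminaries}
From now on $1\le k\le n-1$. The eigenvalues of a symmetric matrix $A$ are $\lambda_1(A)\le\dots\le\lambda_n(A)$, and $\sigma_j(A)$ is their $j$-th elementary symmetric function, with $\sigma_0=1$. Let
\[
\Gamma_k=\{A:\ \sigma_1(A)>0,\dots,\sigma_k(A)>0\},\qquad
S(A)=\begin{cases}\sigma_k(A)^{1/k}&\text{if }A\in\ol\Gamma_k,\\ -\infty&\text{otherwise.}\end{cases}
\]
The same notation is used for quadratic forms on any Euclidean space. We need the following standard facts, see \cite{CNS3}. The set $\Gamma_k$ is an open convex cone, whose closure contains the nonnegative matrices, and $\Gamma_k=\{S>0\}$. The function $S$ is concave and homogeneous of degree one on $\ol\Gamma_k$. Hence $S$ is nondecreasing and
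\begin{equation}\label{superadd}
S(A+A')\ge S(A)+S(A').
\end{equation}
Moreover $\partial\sigma_j/\partial A$ is positive definite on $\Gamma_k$ for $1\le j\le k$. Its value on a unit vector $e$ is $\sigma_{j-1}(A|_{e^\perp})$, and so
\begin{equation}\label{restrict}
\text{the restriction of a form in $\Gamma_k$ to a hyperplane belongs to $\Gamma_{k-1}$.}
\end{equation}

For $p\in\R^n$ set $W=\sqrt{1+|p|^2}$, $g=I+p\otimes p$ and $\gamma=W^{-1/2}g^{-1/2}$. Note that $D_p^2W=\gamma^2$. The principal curvatures of the graph of $v\in C^2$, for the upward normal, are the eigenvalues of
\[
A[v]=\gamma(Dv)\,D^2v\,\gamma(Dv).
\]
We write $F[v]=S(A[v])$, and we call $v$ \emph{admissible} if $A[v]\in\Gamma_k$ everywhere.

An upper semicontinuous function with values in $[-\infty,\infty)$ is a \emph{subsolution} of $F=f$ if $F[\phi](x)\ge f(x)$ whenever $\phi\in C^2$ touches it from above at $x$. A continuous function is a \emph{supersolution} if $F[\phi](x)\le f(x)$ whenever $\phi\in C^2$ touches it from below at $x$. A \emph{viscosity solution} of \eqref{eq} is a continuous function with both properties. A function $u\in C^2$ is a viscosity solution exactly when it satisfies \eqref{eq} and $A[u]\in\ol\Gamma_k$.

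We shall use several times the paraboloids $q_M(x)=\frac M2(|x|^2-R^2)$, $M>0$. Their principal curvatures are $M/W$, with multiplicity $n-1$, and $M/W^3$, where $W=\sqrt{1+M^2|x|^2}$. Since $k\le n-1$,
\begin{equation}\label{parab}
H_k[q_M]\le\binom nk|x|^{-k},\qquad\text{and}\qquad F[q_M]\ge\frac1{2R}\ \text{ in }\ol B_R\ \text{ if }M\ge\frac1R .
\end{equation}

\section{Thin sets and subsolutions}\label{secsub}

\subsection{A result for thin sets}
The next proposition combines Alexandrov's theorem with the area formula, as in the Alexandrov--Bakelman--Pucci method.

\begin{pro}\label{touch}
Let $1\le m\le n-1$ and let $Z\subset\Omega$ be nonempty and relatively closed, with $\cH^{n-m}(Z)=0$. Then there is $z\in Z$ with the following property. For every $L>0$ there is a quadratic polynomial $\rho$ such that
\[
\rho(z)=0,\qquad |D\rho(z)|\le\tfrac12,\qquad D^2\rho\ge-I,\qquad\lambda_{n-m}(D^2\rho)\ge L,
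\]
and $\rho<0$ at all the points of $Z\setminus\{z\}$ in a neighbourhood of $z$.
\end{pro}

\begin{proof}
Take $z_0\in Z$ and $d\in(0,1)$ with $\ol B_d(z_0)\subset\Omega$. Let $K=Z\cap\ol B_d(z_0)$ and
\[
\Phi(p)=\max_{y\in K}\Big(p\cdot y-\frac{|y|^2}2\Big).
\]
The function $\Phi$ is convex, hence twice differentiable almost everywhere. Where it is differentiable, $D\Phi(p)$ is the point of $K$ nearest to $p$.

We claim that $D^2\Phi$ has rank at most $n-m-1$ almost everywhere. Otherwise a principal minor of order $n-m$, say the first one, is nonzero on a set of positive measure. Passing to a subset of positive measure, we may assume that $D\Phi$ is Lipschitz there. By the area formula, the map
\[
p\mapsto(\partial_1\Phi(p),\dots,\partial_{n-m}\Phi(p),p_{n-m+1},\dots,p_n)
\]
has an image of positive measure. But this image lies in $K'\times\R^m$, where the projection $K'$ of $K$ on $\R^{n-m}$ is a null set. This proves the claim.

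Fix $p\in B_{d/4}(z_0)$ at which $\Phi$ is twice differentiable and the rank bound holds, and let $z=D\Phi(p)$. Then $|p-z|<d/4$, so $Z$ and $K$ coincide near $z$. For $\delta>0$ let $X=D^2\Phi(p)+\delta I$. For $y\in K$ and small $q\in\R^n$,
\[
(p+q)\cdot y-\frac{|y|^2}2\le\Phi(p+q)\le(p+q)\cdot z-\frac{|z|^2}2+\frac12Xq\cdot q .
\]
If $\xi=y-z$ is small we may choose $q=X^{-1}\xi$, and we get
\[
(p-z)\cdot\xi+\tfrac12(X^{-1}-I)\xi\cdot\xi\le0 .
\]
Hence $\rho(z+\xi):=\frac12(p-z)\cdot\xi+\frac14(X^{-1}-2I)\xi\cdot\xi$ is at most $-|\xi|^2/4$ on $Z$ near $z$. Its Hessian $\frac12X^{-1}-I$ has the eigenvalue $\frac1{2\delta}-1$ with multiplicity at least $m+1$. It remains to take $\delta$ small.
\end{proof}

\subsection{A result for subsolutions}
We begin with operators in divergence form.

\begin{pro}\label{flux}
Let $J\in C^\infty(\R^n)$ be convex with bounded gradient, and set $\cQ[v]=\dv DJ(Dv)$. Let $G\subset\R^n$ be bounded and open, let $K$ be compact with $\cH^{n-1}(K)=0$, and let $c\in\R$. Suppose that $u\in C(G\setminus K)$ satisfies $\cQ[u]\ge c$ in the viscosity sense and that $\phi\in C^2(G)$ satisfies $\cQ[\phi]<c$. If the set
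\[
P=\{x\in G\setminus K:\ u(x)>\phi(x)\}
\]
has no accumulation point on $\partial G\setminus K$, then it is empty.
\end{pro}

\begin{proof}
Given $\delta>0$, a covering of $K$ by small balls provides a Lipschitz function $\eta:\R^n\to[0,1]$ which vanishes near $K$ and satisfies $\int|D\eta|+|\{\eta\ne1\}|\le\delta$. The set $\ol P\cap\supp\eta$ is a compact subset of $G\setminus K$. In a neighbourhood of it, sup-convolution (see \cite{CIL}) gives semiconvex functions $u_j\to u$, uniformly, with $\cQ[u_j]\ge c$ almost everywhere. Subtracting small constants, we may assume $u_j\le u$.

The inequality $\cQ[u_j]\ge c$ also holds in the sense of distributions. Indeed, the mollifications of $u_j$ have bounded gradients and Hessians bounded below, and their first and second derivatives converge almost everywhere, so Fatou's lemma applies.

The Lipschitz function $\zeta_j=\eta\min\{(u_j-\phi)^+,1\}$ is supported in $\ol P\cap\supp\eta$. Using it as a test function, together with the monotonicity of $DJ$, we find
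\[
\int(c-\cQ[\phi])\,\zeta_j\le-\int\big(DJ(Du_j)-DJ(D\phi)\big)\cdot D\zeta_j\le2\delta\sup|DJ| .
\]
Letting $j\to\infty$ and then $\delta\to0$, we see that the open set $P$ has measure zero.
\end{proof}

If $E$ has empty interior and $u\in C(\Omega\setminus E)$, we set
\[
u^*(x)=\lim_{d\to0}\ \sup_{B_d(x)\setminus E}u\qquad\text{for }x\in\Omega .
\]

\begin{pro}\label{subext}
Let $f\in C(\Omega)$ be nonnegative and let $E\subset\Omega$ be relatively closed with $\cH^{n-1}(E)=0$. If $u\in C(\Omega\setminus E)$ is a subsolution of $F=f$ in $\Omega\setminus E$, then $u^*<+\infty$ and $u^*$ is a subsolution in $\Omega$.
\end{pro}

\begin{proof}
\textbf{Step 1.} \emph{The upper bound.} Suppose that the relatively closed set $Z=\{u^*=+\infty\}\subset E$ is not empty. Take $z$ and $\rho$ from Proposition \ref{touch}, with $m=1$ and $L=n+1$. Choose a small ball $B$ centred at $z$, and then $a>0$, so that $\rho+a\le1$ in $B$ and $\rho+a<0$ on $Z\cap\partial B$. There is a constant $C$ such that $u^*<C$ on the compact set $\partial B\cap\{\rho+a\ge0\}$. Let
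\[
G=B\cap\{\rho+a>0\},\qquad\phi=C-\log(\rho+a).
\]
The matrix $g^{-1}=g(D\phi)^{-1}$ satisfies $0\le g^{-1}\le I$ and is the identity on a hyperplane. Since $D^2\rho\ge-I$ has two eigenvalues not smaller than $L$, we have $\tr(g^{-1}D^2\rho)\ge L-n=1$. Therefore, in $G$,
\[
W\,H_1[\phi]=\tr(g^{-1}D^2\phi)=-\frac{\tr(g^{-1}D^2\rho)}{\rho+a}+\frac{|D\phi|^2}{W^2}<0 .
\]
On the other hand $H_1[u]\ge0$ in the viscosity sense, and $u<\phi$ near every point of $\partial G\setminus E$. Proposition \ref{flux}, with $J=W$ and $K=E\cap\ol B$, gives $u\le\phi$ in $G\setminus E$. This is impossible because $z\in G\cap Z$.

\medskip\noindent
\textbf{Step 2.} \emph{The subsolution property.} Let $\phi$ touch $u^*$ from above at $z$. Adding $|x-z|^4$, we may assume that the contact is strict. Set $p_0=D\phi(z)$ and $A_0=A[\phi](z)$, and suppose that $S(A_0)<t<f(z)$ for some $t\in\R$. We shall find $J$ and $c$ as in Proposition \ref{flux} such that
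\begin{equation}\label{goal}
\cQ[\phi](z)<c,\qquad\text{and}\qquad F[v]\ge t\ \Longrightarrow\ \cQ[v]\ge c\quad\text{pointwise, for all }v\in C^2 .
\end{equation}
Once this is done, Proposition \ref{flux} applies to $u$ and $\phi-\delta$ in a small ball around $z$, for small $\delta>0$. It gives $u^*(z)\le\phi(z)-\delta$, a contradiction.

If $k=1$, take $J=W$ and $c=\max\{t,0\}$. Let $k\ge2$. The set $\cC=\{S\ge t\}$ is closed and convex, so there are a symmetric matrix $a_0$ and $c\in\R$ with $\tr(a_0A_0)<c\le\tr(a_0A)$ for all $A\in\cC$. Consider the set of symmetric matrices
\[
\cD=\{a:\ \tr(aA)\ge c\ \text{ for all }A\in\cC\}.
\]
It is convex and invariant under orthogonal conjugation. Its elements are nonnegative, since $S$ is nondecreasing. On $\ol\Gamma_2$ we have $(\tr A^2)^{1/2}\le\tr A$. Hence, after adding a small multiple of $I$, we may assume that $a_0$ is an interior point of $\cD$. Averaging over the orthogonal group, we see that $\bar aI$, where $\bar a=\frac1n\tr a_0$, is an interior point too. So is every point of the segment $[\bar aI,a_0]$.

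For $\delta>0$ let $\chi:\R^n\to[0,1]$ be a smooth logarithmic cut-off. That is, $\chi=1$ near $p_0$, $\supp\chi\subset B_\delta(p_0)$ and $|p-p_0||D\chi|+|p-p_0|^2|D^2\chi|\le\delta$. Define
\[
J(p)=\bar a\,W(p)+\tfrac12\chi(p)\,b(p-p_0)\cdot(p-p_0),\qquad b=\gamma(p_0)(a_0-\bar aI)\gamma(p_0).
\]
Then, uniformly in $p\in\R^n$,
\[
a(p):=\gamma(p)^{-1}D^2J(p)\,\gamma(p)^{-1}=\bar aI+\chi(p)(a_0-\bar aI)+O(\delta),
\]
and $a(p_0)=a_0$. For small $\delta$ we thus have $a(p)\in\cD$ for every $p$. In particular $J$ is convex, and its gradient is bounded. Since $\cQ[v]=\tr\big(a(Dv)A[v]\big)$, we obtain \eqref{goal}.
\end{proof}

\section{A comparison principle with an exceptional set}\label{seccomp}

\subsection{Two integral inequalities}\label{integral}
Inequalities of the following kind appear in \cite{Tr2,DWZ}. We include the proof, since it matters for us that the constant in b) does not depend on the function.

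\begin{pro}\label{mass}
\begin{enumerate}
\item[a)] Let $D$ be a bounded open set with smooth boundary and let $v,V\in C^\infty(\ol D)$ be admissible, with $v\le V$ in $D$ and $v=V$ on $\partial D$. Then
\[
\int_DH_k[V]\le\int_DH_k[v].
\]
\item[b)] If $v$ is smooth and admissible in a neighbourhood of $\ol B_r$, then
\[
\int_{B_r}H_k[v]\le C(n,k)\,r^{n-k}.
\]
\end{enumerate}
\end{pro}

\begin{proof}
a) Let $v_t=V+t(v-V)$, and let $W_t$ and $g_t$ be evaluated at $Dv_t$. Set $\omega_t=Dv_t/W_t$. The Jacobian matrix $D\omega_t=W_t^{-1}g_t^{-1}D^2v_t$ is self-adjoint for the metric $g_t$, and $H_k[v_t]=\sigma_k(D\omega_t)$. Its Newton tensor
\[
T_t=\sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}(D\omega_t)\,(D\omega_t)^j
\]
is divergence free, see \cite{R}. Thus $\partial_tH_k[v_t]=\dv(T_t\,\partial_t\omega_t)$. On $\partial D$ we have $D(v-V)=\mu\nu$, where $\nu$ is the outer normal and $\mu\ge0$. Hence $\partial_t\omega_t=\mu W_t^{-1}e_t$ there, with $e_t=g_t^{-1}\nu$, and
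\[
\frac d{dt}\int_DH_k[v_t]=\int_{\partial D}\frac{\mu}{W_t}\,g_t(e_t,T_te_t).
\]
The vector $e_t$ is $g_t$-orthogonal to $\nu^\perp$. So $g_t(e_t,T_te_t)$ is a positive multiple of $\sigma_{k-1}$ of the form $D^2v_t|_{\nu^\perp}$, computed with respect to $g_t|_{\nu^\perp}$. This last metric does not depend on $t$, because $v$ and $V$ have the same tangential derivatives. By \eqref{restrict} the form belongs to $\Gamma_{k-1}$ for $t=0$ and $t=1$, and hence for all $t\in[0,1]$ by convexity. The derivative above is therefore nonnegative.

\smallskip
b) Take $r'>r$ such that $v$ is admissible in $\ol B_{r'}$, and let $q=\frac M2(|x|^2-r^2)-c$. First choose $c$ so large that $q<v$ in $\ol B_r$ for every $M>0$. Then choose $M$ so large that $q>v$ on $\partial B_{r'}$. By Sard's theorem, after a small change of $c$ the set $D=B_{r'}\cap\{q<v\}$ has smooth boundary. By a) and \eqref{parab},
\[
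\int_{B_r}H_k[v]\le\int_DH_k[v]\le\int_DH_k[q]\le\binom nk\int_{B_{r'}}|x|^{-k}\,dx .
\]
Now let $r'\to r$.
\end{proof}

\subsection{On the Dirichlet problem}
We use the classical existence theory of Caffarelli, Nirenberg and Spruck \cite{CNS5}, Ivochkina \cite{I}, and Lin and Trudinger \cite{LT} only for a ball and zero boundary values. See \cite{LT} for right-hand sides depending on the solution.

\begin{thm}[\cite{CNS5,I,LT}]\label{exist}
Let $\Psi\in C^\infty(\ol B_R\times\R)$ be positive and nondecreasing in the last variable, with $\Psi(x,0)<\binom{n-1}kR^{-k}$ on $\partial B_R$. Suppose that there is an admissible $\underline v\in C^\infty(\ol B_R)$ with $H_k[\underline v]\ge\Psi(x,\underline v)$ in $B_R$ and $\underline v=0$ on $\partial B_R$. Then there is an admissible $v\in C^\infty(\ol B_R)$ with $H_k[v]=\Psi(x,v)$ in $B_R$ and $v=0$ on $\partial B_R$.
\end{thm}

By penalization we obtain smooth approximate solutions of an obstacle problem.

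\begin{pro}\label{obstacle}
Let $h,O\in C^\infty(\ol B_R)$, with $0<h\le\frac1{2R}$ and $O$ constant on $\partial B_R$, and let $\eta>0$. Then there is an admissible $v\in C^\infty(\ol B_R)$ such that:
\begin{enumerate}
\item[a)] $v\le O$ in $B_R$ and $v=O-\eta$ on $\partial B_R$;
\item[b)] $F[v]\ge h$ in $B_R$, with equality in $\{v<O-\eta\}$;
\item[c)] $v\ge\varphi$ whenever $\varphi\in\USC(\ol B_R)$, $\varphi\le O-\eta$, and $\varphi$ is a subsolution of $F=\tilde h$ in $B_R$ for some function $\tilde h>h$.
\end{enumerate}
\end{pro}

\begin{proof}
We may assume $O=\eta$ on $\partial B_R$. Let $\beta\in C^\infty(\R)$ be nondecreasing, with $\beta=0$ on $(-\infty,-\eta]$ and $\beta(0)>\sup F[O]$. Set $\Psi(x,t)=\big(h(x)+\beta(t-O(x))\big)^k$. For large $M$ we have $q_M\le O-\eta$ in $B_R$. By \eqref{parab}, Theorem \ref{exist} then applies with $\underline v=q_M$. The solution $v$ satisfies b).

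At a positive maximum of $v-O$, necessarily interior, we would have $F[O]\ge F[v]>\beta(0)$. This proves a). A positive maximum of $\varphi-v$ would also be interior, and there $v<O-\eta$. So $F[v]=h<\tilde h$ at that point, against the subsolution property of $\varphi$. This proves c).
\end{proof}

The next estimate is essentially due to Korevaar \cite{Ko}, see also \cite{Tr1}. We need it without a positive lower bound for $h$, and we recall the proof in the Appendix.

\begin{pro}\label{gradient}
Let $v\in C^\infty(\ol B_R)$ be admissible and let $h=F[v]$. If $h\le\Lambda$, $|Dh|\le\Lambda$ and $\osc v\le M$, then $|Dv(0)|\le C(n,k,R,\Lambda,M)$.
\end{pro}

\subsection{A result for supersolutions}

\begin{pro}\label{compare}
Let $f\ge0$ and $\theta>0$ be continuous in $\ol B_{2R}$, with $f+2\theta\le\frac1{4R}$. Let $U$ be a finite union of open balls $B_{r_i}(x_i)$, with $x_i\in\ol B_R$ and $r_i<R/3$. Suppose that:
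\begin{itemize}
\item $u\in C(\ol B_R\setminus U)$ is a supersolution of $F=f$ in $B_R\setminus\ol U$;
\item $\varphi\in\USC(\ol B_{2R})$ is a real valued subsolution of $F=f+2\theta$ in $B_{2R}$;
\item $\varphi<u$ on $\partial B_R\setminus U$.
\end{itemize}
Then
\[
\int_{\{x\in B_R\setminus U\,:\ \varphi(x)>u(x)\}}\theta^k\,dx\le C(n,k)\sum_ir_i^{n-k}.
\]
\end{pro}

\begin{proof}
Choose $h_1,h_2\in C^\infty(\ol B_{2R})$ with $f<h_1$ and $h_1+\theta<h_2<f+2\theta$. We apply Proposition \ref{obstacle} twice in $B_{2R}$, to replace $\varphi$ and $u$ by smooth functions.

Since $\varphi$ is upper semicontinuous, there is $O_1\in C^\infty(\ol B_{2R})$, constant on $\partial B_{2R}$, with $O_1>\varphi$ in $\ol B_{2R}$ and $O_1<u$ on the compact set $\partial B_R\setminus U$. With the data $h_2$, $O_1$ and $\eta=\min(O_1-\varphi)$ we obtain a smooth admissible $V$, constant on $\partial B_{2R}$, such that
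\begin{equation}\label{V}
V\ge\varphi,\qquad F[V]\ge h_2,\qquad V<u\ \text{ on }\partial B_R\setminus U .
\end{equation}

Let $U'=\bigcup_iB_{2r_i}(x_i)$, and let $\zeta\in C_c^\infty(U')$ be nonnegative and equal to $1$ on $\ol U$. Set $O_2=V-M\zeta$, with $M>0$ so large that $O_2<u$ on $\ol B_R\cap\partial U$. Fix $t>0$, and let $v$ be the function given by the data $h_1$, $O_2$ and $\eta=t/2$. We have $v<u$ on $\partial B_R\setminus U$ and on $\ol B_R\cap\partial U$. Moreover $v-u$ has no local maximum in $B_R\setminus\ol U$, because $F[v]>f$. Hence
\begin{equation}\label{v}
v\le u\quad\text{in }\ol B_R\setminus U .
\end{equation}

Let $t'\in(t/2,t)$ be a regular value of $V-v$, and let $D=\{v<V-t'\}$. Since $V-v=t/2$ on $\partial B_{2R}$, the set $D$ is compactly contained in $B_{2R}$ and has smooth boundary. In $D\setminus U'$ we have $v<O_2-t/2$, and so $F[v]=h_1$. Both parts of Proposition \ref{mass} now give
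\[
\int_Dh_2^k\le\int_DH_k[V]\le\int_DH_k[v]\le\int_Dh_1^k+C\sum_ir_i^{n-k}.
\]
As $h_2^k-h_1^k\ge\theta^k$, we get $\int_D\theta^k\le C\sum_ir_i^{n-k}$. By \eqref{V} and \eqref{v}, the set $D$ contains every point of $B_R\setminus U$ at which $\varphi>u+t$. We conclude by letting $t\to0$.
\end{proof}

\begin{rem}
The constant $M$ in this proof depends on the values of $u$ on $\partial U$, which are not under control when $U$ shrinks to a singular set. It does not enter the final estimate, thanks to Proposition \ref{mass} b). This is the reason why Theorem \ref{main} needs no lower bound for the solution.
\end{rem}

\section{The case $\cH^{n-k}(E)=0$}\label{secmain}

\subsection{A construction of strict subsolutions}
Given $\Lambda>0$, we fix $L=L(n,k,\Lambda)>1$ such that the diagonal matrix $A_L$, with $k$ entries equal to $L-1$ and $n-k$ entries equal to $-2$, satisfies
\begin{equation}\label{L}
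S(A_L)\ge2\Lambda+1 .
\end{equation}
This is possible because $\sigma_j(A_L)\sim\binom kjL^j$ as $L\to\infty$, for $j\le k$. In this subsection we assume that
\begin{equation}\label{hypf}
0\le f\le\Lambda\quad\text{and}\quad|f(x)-f(y)|\le\Lambda|x-y|\qquad\text{in }\ol B_{3R},
\end{equation}
and that $\rho$ is a quadratic polynomial with
\begin{equation}\label{hyprho}
|\rho|\le1,\quad|D\rho|\le1\quad\text{in }\ol B_{3R},\qquad D^2\rho\ge-I,\qquad\lambda_{n-k}(D^2\rho)\ge L .
\end{equation}
For $s\in[0,1]$ let $\chi_s(t)=(t^+)^3+se^t$. This function is convex and of class $C^2$, and
\begin{equation}\label{chi}
\chi_s<4,\qquad\chi_s\le\chi_s'<6,\qquad(\chi_s')^3\le108\,\chi_s\qquad\text{for }t\le1 .
\end{equation}
Let $0<4\ep<\min\{R,\frac13\}$ and set $r(x)=\ep\chi_s(\rho(x))$. For an upper semicontinuous $w:\ol B_{3R}\to[-\infty,\infty)$ and $y\in\ol B_{2R}$ we define
\[
w_{\ep,s}(y)=\max\Big\{w(x)+\sqrt{r(x)^2-|x-y|^2}\ :\ x\in\ol B_{3R},\ |x-y|\le r(x)\Big\}.
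\]
This function is upper semicontinuous, nondecreasing in $s$, and not smaller than $w$. It is real valued if $s>0$ and $w$ is finite on a dense set.

\begin{pro}\label{fatten}
If $w$ is a subsolution of $F=f$ in $B_{3R}$ and $s>0$, then $w_{\ep,s}$ is a subsolution of $F=f+2\theta$ in $B_{2R}$, where
\[
2\theta(y)=\ep\,\chi_s'\big(\rho(y)-4\ep\big)\in(0,1).
\]
\end{pro}

\begin{proof}
Let $\phi$ touch $w_{\ep,s}$ from above at $y_0\in B_{2R}$, and let $x_0\in B_{3R}$ realize the maximum which defines $w_{\ep,s}(y_0)$. Set $X_0=(x_0,w(x_0))$ and $Y_0=(y_0,\phi(y_0))$. Let $N$, $T$ and $A_0$ be the upward unit normal, the tangent space and the second fundamental form of the graph of $\phi$ at $Y_0$.

By the definition of $w_{\ep,s}$,
\begin{equation}\label{dist}
|Y-X|\ge r(x)
\end{equation}
whenever $X=(x,t)$ with $t\le w(x)$ and $Y$ is a point of the graph of $\phi$ near $Y_0$. Equality holds for $X_0$ and $Y_0$. So $Y_0-X_0$ is normal to the graph, and since it does not point downwards, $Y_0=X_0+r(x_0)N$.

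We regard $r$ and $\rho$ as functions on $\R^{n+1}$ which do not depend on the last variable. When no argument is shown, they and their derivatives are evaluated at $X_0$. Put $\alpha=\ep\chi_s'(\rho)$. From \eqref{hyprho}, \eqref{chi} and $\ep<1/12$ we get
\begin{equation}\label{rbounds}
r\le\alpha,\qquad|Dr|\le\alpha\le\tfrac12,\qquad\frac{|Dr|^4}{r}\le\alpha,\qquad D^2r\ge\alpha D^2\rho .
\end{equation}

Let $N'=N+Dr$, let $T'=(N')^\perp$, and let $P$ be the orthogonal projection on $T$. The angle $\vartheta$ between $N$ and $N'$ is acute and $\sin\vartheta\le|Dr|$. The singular values of $P:T'\to T$ are $1,\dots,1,\cos\vartheta$. By polar decomposition there is a linear isometry $Q:T'\to T$ with
\begin{equation}\label{Q}
|Q\xi-P\xi|\le(1-\cos\vartheta)|\xi|\le|Dr|^2|\xi|\qquad\text{for }\xi\in T'.
\end{equation}
Extend $Q$ to $\R^{n+1}$ by $QN'=0$. For small $\xi\in\R^{n+1}$ let
\[
Y(\xi)=Y_0+Q\xi+\Big(\tfrac12A_0(Q\xi,Q\xi)+o(|\xi|^2)\Big)N
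\]
be the point of the graph of $\phi$ which lies over $Y_0+Q\xi$ in the direction $N$. The function $G(X_0+\xi)=r(X_0+\xi)-|Y(\xi)-X_0-\xi|$ is of class $C^2$ near $X_0$, and
\[
G(X_0+\xi)=N'\cdot\xi+\frac12\Big(D^2r(\xi,\xi)-A_0(Q\xi,Q\xi)-\frac{|Q\xi-P\xi|^2}{r}\Big)+o(|\xi|^2).
\]

The last component of $N'$ is that of $N$, hence positive. So near $X_0$ the set $\{G\le0\}$ is the subgraph of a $C^2$ function $\phi_1$. By \eqref{dist} it contains the subgraph of $w$ near $X_0$, which means that $\phi_1$ touches $w$ from above at $x_0$. Thus the second fundamental form $A_1=-|N'|^{-1}D^2G|_{T'}$ of its graph at $X_0$ satisfies $S(A_1)\ge f(x_0)$. By \eqref{rbounds} and \eqref{Q}, as quadratic forms on $T'$,
\[
A_0(Q\,\cdot,Q\,\cdot)\ge|N'|A_1+\alpha\big(D^2\rho|_{T'}-I\big).
\]
The form $D^2\rho$ is at least $-I$ on $\R^{n+1}$ and at least $LI$ on a subspace of dimension $k+1$. This subspace meets $T'$ in dimension at least $k$. Therefore $S(D^2\rho|_{T'}-I)\ge S(A_L)$. Using \eqref{superadd}, \eqref{L}, \eqref{hypf} and $|x_0-y_0|\le r\le\alpha$, we conclude that
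\[
F[\phi](y_0)=S(A_0)\ge(1-\alpha)f(x_0)+(2\Lambda+1)\alpha\ge f(y_0)+\alpha .
\]
Finally $\alpha\ge2\theta(y_0)$, because $\rho(x_0)\ge\rho(y_0)-4\ep$ and $\chi_s'$ is nondecreasing.
\end{proof}

\subsection{Removability}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cH^{n-1}(E)=0$, Proposition \ref{subext} shows that $w=u^*$ is a subsolution in $\Omega$. At this stage it may take the value $-\infty$ on $E$.

\medskip\noindent
\textbf{Step 1.} \emph{The function $u$ has a continuous extension.} For $\tau>0$ consider the relatively closed set
\[
Z=\Big\{x\in\Omega:\ \osc_{B_d(x)\setminus E}u\ge\tau\ \text{ for all small }d>0\Big\}\subset E,
\]
where the oscillation may be infinite. It is enough to prove that $Z$ is empty for every $\tau$.

Suppose that it is not, and let $z\in Z$ be given by Proposition \ref{touch} with $m=k$. We take $z$ as the origin. Let $\Lambda$ bound $f$ and its Lipschitz constant near $0$, let $L$ be as in \eqref{L}, and let $\rho_0$ be the corresponding polynomial. Choose first $R$ and then $a\in(0,\frac12)$ so small that $\ol B_{3R}\subset\Omega$, that $\Lambda+1\le\frac1{4R}$, that \eqref{hypf} and \eqref{hyprho} hold with $\rho=\rho_0+a$, and that the compact set
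\[
\Sigma=\{y\in\partial B_R:\ \rho(y)\ge-a\}
\]
does not meet $Z$. By compactness, there are $\tau'<\tau$ and $d>0$ such that
\begin{equation}\label{osc}
\osc_{B_d(y)\setminus E}u\le\tau'\qquad\text{for all }y\in\Sigma .
\end{equation}
Let $\ell=\min\{a/4,R\}$, and fix $\ep>0$ with $4\ep<\min\{\ell,d,\tau-\tau'\}$. All these parameters are now kept fixed.

Let $U$ be a finite union of balls $B_{r_i}(x_i)$ as in Proposition \ref{compare} which covers $E\cap\ol B_R$. We claim that, if $s>0$ is small enough depending on $U$,
\begin{equation}\label{bdry}
w_{\ep,s}<u+\tau\qquad\text{on }\partial B_R\setminus U .
\end{equation}
Only points $x$ with $|x-y|<4\ep$ enter the definition of $w_{\ep,s}(y)$. If $y\in\Sigma\setminus U$, then \eqref{osc} gives $w_{\ep,s}(y)\le u(y)+\tau'+4\ep<u(y)+\tau$ for every $s$. If $y\in\partial B_R\setminus\Sigma$, then $\rho(x)<0$ at all such points, so that $r(x)\le\ep s$ and
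\[
w_{\ep,s}(y)\le\max_{\ol B_{\ep s}(y)}w+\ep s .
\]
Since $w=u$ is uniformly continuous near $\partial B_R\setminus U$, the claim follows.

In $B_\ell$ we have $\rho-4\ep\ge a/2$. So the function $\theta$ of Proposition \ref{fatten} satisfies $\theta\ge\theta_0:=3\ep a^2/8$ in $B_\ell$, for every $s$. By \eqref{bdry} we can apply Proposition \ref{compare} to $w_{\ep,s}$ and $u+\tau$. As $w_{\ep,0}\le w_{\ep,s}$, we obtain
\[
\big|\{y\in B_\ell\setminus E:\ w_{\ep,0}(y)>u(y)+\tau\}\big|\le|U|+C\theta_0^{-k}\sum_ir_i^{n-k}.
\]
The left-hand side does not depend on $U$, and the right-hand side can be made arbitrarily small because $\cH^{n-k}(E)=0$. Hence
\begin{equation}\label{ae}
w_{\ep,0}\le u+\tau\qquad\text{almost everywhere in }B_\ell .
\end{equation}

For $s=0$ we have $r\ge c:=\ep(a/2)^3$ in $B_\ell$, and $c<\ell$. So $w_{\ep,0}(y)\ge u(x)+c/2$ for all $x,y\in B_{c/4}\setminus E$. By \eqref{ae} and the continuity of $u$ outside $E$,
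\[
u(x)-u(y)\le\tau-\frac c2\qquad\text{for all }x,y\in B_{c/4}\setminus E .
\]
This contradicts $0\in Z$. From now on $u$ denotes the continuous extension. It coincides with $w$, and so it is a subsolution in $\Omega$.

\medskip\noindent
\textbf{Step 2.} \emph{The extension is a supersolution.} Suppose that $\phi$ touches $u$ from below at a point, say $0$, and that $F[\phi](0)>f(0)$. We may assume that the contact is strict. Since $A[\phi](0)\in\Gamma_k$, there are constants $\theta,R,\delta>0$ such that $f+2\theta\le\min\{F[\phi],\frac1{4R}\}$ in $\ol B_{2R}$ and $\phi+\delta<u$ on $\partial B_R$. Apply Proposition \ref{compare} to $\phi+\delta$ and $u$, with finer and finer coverings of $E\cap\ol B_R$. It shows that $\{\phi+\delta>u\}\cap B_R$ has measure zero. This is absurd, since this set is open and contains $0$.

\medskip\noindent
\textbf{Step 3.} \emph{The extension is locally Lipschitz.} We work near an arbitrary point, again the origin. Take $\Lambda$ and $L$ as in Step 1 and let $\rho=L|x|^2/2$. Choose $R$ so small that $\ol B_{3R}\subset\Omega$, $\Lambda+1\le\frac1{4R}$, and \eqref{hypf} and \eqref{hyprho} hold. The functions $\varphi_\ep=u_{\ep,1}\ge u$ converge uniformly to $u$ in $\ol B_{2R}$ as $\ep\to0$. By Proposition \ref{fatten} they are subsolutions of $F=f+2\theta_\ep$, with $\theta_\ep>0$.

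Mollifying $f$ and adding a constant, we find a smooth $h$ with $f<h<f+2\theta_\ep$ and $|Dh|\le\Lambda$ in $\ol B_{2R}$. Choose a smooth $O>\varphi_\ep$, constant on $\partial B_{2R}$, with
\[
O<u+\sup(\varphi_\ep-u)+\ep\ \text{ on }\partial B_R,\qquad O>u+2\ \text{ in }\ol B_{R/2}.
\]
Let $V_\ep$ be given by Proposition \ref{obstacle} in $B_{2R}$, with $\eta=\min\{1,\min(O-\varphi_\ep)\}$. Then $V_\ep\ge\varphi_\ep\ge u$. Since $F[V_\ep]>f$, the maximum of $V_\ep-u$ over $\ol B_R$ is attained on $\partial B_R$. Thus $V_\ep\to u$ uniformly in $\ol B_R$. For small $\ep$ it follows that $V_\ep<O-\eta$, and so $F[V_\ep]=h$, in $\ol B_{R/2}$. By Proposition \ref{gradient} the functions $V_\ep$ are uniformly Lipschitz in $B_{R/4}$. Hence $u$ is Lipschitz there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
The scalar curvature is $2H_2[u]$, and $H_1[u]^2\ge2H_2[u]>0$. The set $\Omega\setminus E$ is connected because $\cH^{n-1}(E)=0$. So $H_1[u]$ has a constant sign, and either $u$ or $-u$ is admissible. Theorem \ref{main} applies with $k=2$.
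\end{proof}

\section{The case $\cH^{n-k}(E)>0$}\label{secsharp}

For a whole $(n-k)$-plane there is an explicit singular solution.

\begin{exa}
Write $x=(x',x'')\in\R^k\times\R^{n-k}$ and let $u(x)=|x'|$. Outside $E=\{x'=0\}$ this function is smooth and convex, and its Hessian has rank $k-1$. So $H_k[u]=0$ there. At the points of $E$ it is touched from below by $\phi=|x'|^2$, for which $F[\phi]=2$. Hence $u$ is not a supersolution.
\end{exa}

For a general compact subset of the plane we use the obstacle problem once more.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $B=B_R$. For large $j$, let $\zeta_j:\R^n\to[0,1]$ be smooth, equal to $1$ on $E$ and supported within distance $1/j$ from $E$. Let $v_j$ be given by Proposition \ref{obstacle} with $h=1/j$, $O=1-2\zeta_j$ and $\eta=1$. Then $v_j=0$ on $\partial B$ and $v_j\le-1$ on $E$. An admissible function has no local maximum, so $v_j<0$ in $B$. Consequently $F[v_j]=1/j$ in $B\setminus\supp\zeta_j$. Fix $M\ge1/R$ such that $q_M\le-2$ near $E$. By \eqref{parab} and Proposition \ref{obstacle} c), we have $v_j\ge q_M$ for large $j$.

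By Proposition \ref{gradient} and the stability of viscosity solutions, a subsequence converges locally uniformly in $B\setminus E$ to a solution $u$ of $H_k[u]=0$, with $q_M\le u\le0$. Suppose that $u$ extends to a solution in $B$. Comparison with $q_\delta$, for which $F[q_\delta]>0$, gives $u\ge q_\delta$ for every $\delta>0$. Hence $u\equiv0$. We show that this is impossible.

Let $\Pi$ be an $(n-k+1)$-plane containing the plane of $E$, and let $e$ be a unit vector parallel to $\Pi$ and orthogonal to the plane of $E$. Denote by $w_j$ the restriction of $v_j$ to $B\cap\Pi$. The second fundamental form of its graph is a positive multiple of the restriction of that of $v_j$ to a subspace of codimension $k-1$. By \eqref{restrict}, the graph of $w_j$ has positive mean curvature.

Let $\zeta\in C_c^\infty(B\cap\Pi)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $E$, and let $t\in(0,1)$. The function $(w_j+t\zeta)^+$ has compact support. Using it as a test function, together with the convexity of $W$, we get
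\begin{equation}\label{area}
\int_{\{w_j>-t\zeta\}}\big(W(Dw_j)-1\big)\le\int_{\{w_j>-t\zeta\}}\big(W(tD\zeta)-1\big)\le\frac{t^2}2\int|D\zeta|^2,
\end{equation}
where the integrals are taken in $\Pi$.

If $t$ is small, then $\zeta=1$ on all the segments $[x,x+\frac t4e]$ with $x\in E$. Since $u\equiv0$, for large $j$ we have $w_j(x+\frac t4e)>-t/2$ for all $x\in E$, while $w_j(x)<-t$. As $W(Dw_j)\ge|\partial_ew_j|$, the integral of $W(Dw_j)-1$ over the part of such a segment where $w_j>-t$ is at least $t/2-t/4$. Thus \eqref{area} yields
\[
\frac t4\,\cH^{n-k}(E)\le\frac{t^2}2\int|D\zeta|^2,
\]
which is false for small $t$.
\end{proof}

\appendix
\section{}

We prove Proposition \ref{gradient} by the method of Korevaar \cite{Ko}.

\begin{proof}
We compute on the graph of $v$. Subscripts denote covariant derivatives in an orthonormal frame of principal directions at the point considered. Set
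\[
\nu=\frac1W,\qquad S^i=\frac{\partial\sigma_k^{1/k}}{\partial\kappa_i},\qquad\mathcal T=\sum_iS^i,\qquad\cL\psi=\sum_iS^i\psi_{ii}.
\]
By concavity and homogeneity, $\mathcal T\ge S(I)\ge1$. If $\kappa_i\le0$, then $\partial_i\sigma_k=\sigma_{k-1}-\kappa_i\partial_i\sigma_{k-1}\ge\sigma_{k-1}$. Since $\sum_j\partial_j\sigma_k=(n-k+1)\sigma_{k-1}$, we have
\begin{equation}\label{neg}
S^i\ge\frac{\mathcal T}{n}\qquad\text{if }\kappa_i\le0 .
\end{equation}
The Weingarten and Codazzi equations give
\[
\nu_i=-\kappa_iv_i,\qquad\cL\nu=-\nu\sum_iS^i\kappa_i^2-\frac{Dh\cdot Dv}{W^2}\le\Lambda\nu .
\]

Let
\[
\psi=\frac{v-\max v}{2M}+1-\frac{|x|^2}{R^2}.
\]
Then $\psi\le1$, $\psi(0)\ge\frac12$, and $\psi\le0$ on $\partial B_R$. The function $\psi$ is the restriction to the graph of a function on $\ol B_R\times\R$ with bounded first and second derivatives. As $\sum_iS^i\kappa_i=h\le\Lambda$, it follows that $\cL\psi\ge-C\mathcal T$. Here and below the constants depend only on $n,k,R,\Lambda,M$.

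For $K>0$ let $\eta=e^{K\psi}-1$, and let $\mu>0$ be the maximum of $\eta/\nu$. It is attained at an interior point, where $\eta-\mu\nu$ has a zero maximum. At this point
\begin{equation}\label{maxpt}
Ke^{K\psi}\psi_i=-\mu\kappa_iv_i,\qquad\cL\eta\le\mu\cL\nu\le\Lambda\eta .
\end{equation}
If $W$ exceeds a suitable constant $W_0(R,M)$ there, then
\[
\sum_i\psi_iv_i=\frac{|Dv|^2}{2MW^2}-\frac{2x\cdot Dv}{R^2W^2}\ge\frac1{4M}.
\]
So $\psi_iv_i\ge\frac1{4nM}$ for some $i$. For this index $|\psi_i|\ge\frac1{4nM}$, since $|v_i|\le1$, and $\kappa_i<0$ by \eqref{maxpt}. By \eqref{neg},
\[
\cL\eta\ge e^{K\psi}(cK^2-CK)\,\mathcal T
\]
with $c>0$. This contradicts \eqref{maxpt} once $K$ is fixed large enough. Hence $W\le W_0$ at the maximum point, and $(e^{K/2}-1)\,W(Dv(0))\le\mu\le e^KW_0$.
\end{proof}

\end{document}
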